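\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[hidelinks]{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathit{data}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Higher integrability without doubling]{Gradient higher integrability\\ without the doubling condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local higher integrability of the energy density for vector-valued quasiminimizers of functionals with non-doubling growth, including all iterated exponentials. The exponent is explicit, independent of the dimension, and optimal for exponential growth. Calder\'on--Zygmund estimates for every finite exponent follow. The proof joins infinitely many Lipschitz truncations into one comparison map.
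\end{abstract}

\maketitle

\section{Introduction}

This paper concerns integral functionals that may grow faster than any power of the gradient. The prototype is
\[
\int_\Om a(x)\exp(|Du|^2)\,dx,
\]
where $\Om\subset\RR^n$ is open, $u:\Om\to\RR^N$, and $a$ is a measurable function with $1\le a\le Q$. We ask whether the energy density of a minimizer is locally integrable to a power larger than one. We begin with the background of this question.

For polynomial growth, the positive answer goes back to Meyers \cite{Me} and Gehring \cite{Ge}, and to Giaquinta and Giusti \cite{GG} for quasiminimizers. It was extended to Orlicz growth by Fusco and Sbordone \cite{FS} and Cianchi and Fusco \cite{CF}, and to generalized Orlicz growth by Harjulehto, H\"ast\"o and Karppinen \cite{HHK}. We refer to \cite{HO} for the parabolic case. The corresponding Calder\'on--Zygmund theory was initiated by Iwaniec \cite{Iw} and DiBenedetto and Manfredi \cite{DM}, see \cite{Ve,CM} for Orlicz and double-phase growth. These results rely on the doubling condition $\Phi(2t)\le c\Phi(t)$ for the function $\Phi$ that governs the growth.

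Exponential growth has been studied by different methods. Gradient bounds were obtained by Duc and Eells \cite{DE}, Lieberman \cite{Li} and Marcellini \cite{Ma}, and more recently in \cite{BM,EPT}. Mascolo and Migliorini \cite{MM} and De Filippis and Mingione \cite{DFM} treated non-autonomous integrands with differentiable or Sobolev coefficients. These arguments differentiate the Euler--Lagrange system, so they do not apply to measurable coefficients. Cellina and Mazzola \cite{CeM} proved integrability properties of scalar minimizers in connection with the validity of the Euler--Lagrange equation. To our knowledge, the question above has remained open even for the prototype with $N=1$.

We now give the precise setting. Let $n,N\ge1$, $p>1$, $L\ge1$ and $\Phi:\Om\times[0,\infty)\to[1,\infty)$. We assume that for every $x\in\Om$
\begin{equation}\label{A1}
\begin{gathered}
t\mapsto\Phi(x,t)^{1/p}\ \text{is convex and nondecreasing},\\
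\Phi(x,0)\le L\quad\text{and}\quad t^p\le L\Phi(x,t)\ \text{for}\ t\ge0.
\end{gathered}
\end{equation}
In place of the doubling condition we assume that
\begin{equation}\label{A2}
t\,\partial_t\Phi(x,t)\le L\Phi(x,t)^{1+\beta}\quad\text{for a.e. }t>0.
\end{equation}
The dependence on $x$ is controlled by
\begin{equation}\label{A3}
|\Phi(x,t)^{-\nu}-\Phi(y,t)^{-\nu}|\le L|x-y|^\alpha\quad\text{for }x,y\in\Om,\ t\ge0.
\end{equation}
The exponents $\beta\ge0$, $\nu>0$ and $\alpha\in(0,1]$ are required to satisfy
\begin{equation}\label{A4}
\theta=\frac1n-\beta-\frac\nu\alpha>0.
\end{equation}

The main examples are the iterated exponentials $\Phi_k$, $k\ge1$, given by
\begin{equation}\label{tower}
\Phi_0(x,t)=t,\qquad \Phi_{k+1}(x,t)=\exp\bigl(c_k(x)\Phi_k(x,t)^{p_k(x)}\bigr),
\end{equation}
where $c_k$ and $p_k$ are bounded and $\alpha$-H\"older continuous, $\inf c_k>0$ and $p_k\ge1$. By induction, $\log\Phi_k$ is convex in $t$, and its derivatives with respect to $\log t$ and to the values of the coefficients are bounded by a multiple of $\Phi_k^\beta$ for any $\beta>0$. Hence \eqref{A1}--\eqref{A4} hold for every $p>1$ and all small $\beta,\nu>0$, with a suitable $L$. For the double-phase function $1+t^p+a(x)t^q$ with $q>p$ and $0\le a\in C^{\alpha}$, we may take $\beta=0$ and $\nu=q/p-1$. Then \eqref{A4} is the bound $q/p<1+\alpha/n$ of Esposito, Leonetti and Mingione \cite{ELM}.

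\begin{definition}\label{def}
Let $Q\ge1$ and $0\le f\in L^1_\loc(\Om)$. A map $u\in W^{1,1}_\loc(\Om,\RR^N)$ with $\Phi(\cdot,|Du|)\in L^1_\loc(\Om)$ is a $Q$-minimizer with source $f$, if
\begin{equation}\label{qmin}
\int_{\{u\ne w\}}\Phi(x,|Du|)\,dx\le\int_{\{u\ne w\}}\bigl(Q\Phi(x,|Dw|)+f\bigr)\,dx
\end{equation}
for every $w\in W^{1,1}_\loc(\Om,\RR^N)$ such that $u-w$ has compact support in $\Om$.
\end{definition}

This covers the local minimizers of $\int\mathcal F(x,u,Du)\,dx$ for every Carath\'eodory integrand with $\Phi(x,|\xi|)\le\mathcal F(x,z,\xi)\le Q\Phi(x,|\xi|)+f(x)$. No convexity of $\mathcal F$ and no continuity of $\mathcal F$ in $x$ is needed. For $s>1$, let
\[
\mQ_p(s)=\frac{s}{s-1}\Bigl(1-\frac1{ps}\Bigr)^p
\quad\text{and}\quad
\mQ_\infty(s)=\lim_{p\to\infty}\mQ_p(s)=\frac{s}{s-1}e^{-1/s}.
\]
Both functions decrease strictly from $\infty$ to $1$ on $(1,\infty)$. We denote their inverses by $s_p$ and $s_\infty$, and set $s_p(1)=s_\infty(1)=\infty$. We write $K_R(x_0)=x_0+(-R,R)^n$ and
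\[
\data=(n,p,\alpha,\beta,\nu,L,Q).
\]

\begin{theorem}\label{main}
Assume \eqref{A1}--\eqref{A4} and let $1<s<s_p(Q)$. If $u$ is a $Q$-minimizer with source $f\in L^s_\loc(\Om)$, then $\Phi(\cdot,|Du|)\in L^s_\loc(\Om)$. Moreover, there exists $c=c(\data,s)$ such that
\begin{equation}\label{est}
\begin{split}
\biggl(\fint_{K_R(x_0)}\Phi(x,|Du|)^s\,dx\biggr)^{\frac1s}
&\le c\biggl(\fint_{K_{2R}(x_0)}\Phi(x,|Du|)\,dx\biggr)^{\frac1{n\theta}}\\
&\qquad+c\biggl(\fint_{K_{2R}(x_0)}f^s\,dx\biggr)^{\frac1s}
\end{split}
\end{equation}
whenever $K_{2R}(x_0)\Subset\Om$ and $R\le1$.
\end{theorem}

For the functions in \eqref{tower} we may choose $p$ freely, and so the conclusion holds for every $1<s<s_\infty(Q)$. In particular, local minimizers of the prototype satisfy
\[
\exp(s|Du|^2)\in L^1_\loc(\Om)\quad\text{whenever } s>1\text{ and }\frac{s}{s-1}e^{-1/s}>Q.
\]

Since $s_p(Q)\to\infty$ as $Q\to1$, we also obtain a Calder\'on--Zygmund estimate. We consider local minimizers with locally finite energy of
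\begin{equation}\label{functional}
\int_\Om\bigl(a(x)\Phi(x,|Du|)-F\cdot Du\bigr)\,dx.
\end{equation}
These are the variational solutions to $\dv\bigl(a\,\partial_t\Phi(x,|Du|)Du/|Du|\bigr)=\dv F$. Let $\Phi^*(x,z)=\sup_{t\ge0}\bigl(zt-\Phi(x,t)+\Phi(x,0)\bigr)$.

\begin{theorem}\label{CZ}
Assume \eqref{A1}--\eqref{A4}, let $a:\Om\to[1,\infty)$ be uniformly continuous and let $u$ be a local minimizer of \eqref{functional}. Then, for every $s\in(1,\infty)$,
\[
\Phi^*(\cdot,|F|)\in L^s_\loc(\Om)\quad\Longrightarrow\quad\Phi(\cdot,|Du|)\in L^s_\loc(\Om).
\]
Estimate \eqref{est} holds with $f=\Phi^*(\cdot,|F|)$ for $R\le R_0$, where $R_0$ depends on $p$, $s$, $n$ and the modulus of continuity of $a$.
\end{theorem}

Our last theorem shows that the exponent $s_\infty(Q)$ cannot be increased, and that convexity of $\Phi^{1/p}$ cannot be replaced by convexity of $\Phi$ together with fast growth. Part (i) applies to every $\Phi_k$ with constant coefficients.

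\begin{theorem}\label{sharp}
Let $n,N\ge1$ and $\Om=(-1,1)^n$.
\begin{enumerate}
\item[(i)] Let $\Phi=\Phi(t)\ge1$ be convex, increasing and of class $C^2$ for large $t$, with $\Phi\Phi''/(\Phi')^2\to1$ as $t\to\infty$. For every $Q>1$ and $s>s_\infty(Q)$ there is a $Q$-minimizer with source $0$ such that $\Phi(|Du|)\notin L^s_\loc(\Om)$.
\item[(ii)] There is a convex function $\Phi$ with $e^{t^2}\le\Phi(t)\le e^{(t+1)^2}$, satisfying \eqref{A2} for every $\beta>0$, and a $5$-minimizer with source $0$ such that $\Phi(|Du|)\notin L^s_\loc(\Om)$ for every $s>1$.
\end{enumerate}
\end{theorem}

The usual proof of higher integrability combines a Caccioppoli inequality with a Sobolev--Poincar\'e inequality. Both produce constants inside $\Phi$. The same is true of the Lipschitz truncation of Acerbi and Fusco \cite{AF}, which Lewis \cite{Le} turned into a tool for self-improvement. Theorem~\ref{sharp}(ii) indicates why such constants cannot be afforded here.

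We use instead the truncation given by the $L^2$-projection onto maps with a prescribed gradient bound, which loses no constant. For scalar functions it is the main tool in the recent proof of Iwaniec's conjecture on the Beurling--Ahlfors transform \cite[Lemma 4]{A+}. Versions for maps appear in \cite[Lemma 3.2]{CK} and \cite[Lemma 2.2]{SH}. Lemma~\ref{sun} below is a variant of these results, and we do not claim it as new. It plays the role of the rising sun lemma in the one-dimensional theory of reverse H\"older and reverse Jensen inequalities, see \cite{Ko}. Indeed, $ps_p(Q)$ is the exponent found for $n=1$ and $\Phi(t)=t^p$ by D'Apuzzo and Sbordone \cite{DS} and Martio and Sbordone \cite{MS}. The example for Theorem~\ref{sharp}(i) follows the homogenization idea of Stolyarov and Zatitskiy \cite{SZ}.

The main new difficulty is localization. The projection does not preserve boundary values, and joining it to $u$ with a cutoff function may give a map of infinite energy. In Lemma~\ref{comparison} we reach $u$ through infinitely many truncations at increasing levels, joined in layers of summable width. We then average over the position of the layers. This makes their cost smaller than the main term by a power of the level, so that the exponent is not affected.

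Finally, we comment on the limits of the results. Condition \eqref{A2} is used only to join truncations, and we do not know whether it can be removed. We do not treat the endpoint $s=s_p(Q)$. Theorem~\ref{sharp}(i) concerns the class of all $Q$-minimizers, and the minimizers of a particular functional may be more regular.

\section{Preliminaries and setup}

\subsection{Notation}
We write $K_r=K_r(0)$ and use the Euclidean norm for vectors and matrices. All cubes have sides parallel to the axes. If $u$ and $w$ are Sobolev maps, then $Du=Dw$ a.e.\ in $\{u=w\}$. Since $Q\ge1$, it follows that \eqref{qmin} remains true when $\{u\ne w\}$ is replaced by any larger measurable set that is relatively compact in $\Om$.

\subsection{Setup}\label{setup}
Sections \ref{setup}--\ref{final} contain the proof of Theorem~\ref{main}. Replacing $u$ by $R^{-1}u(x_0+Rx)$, and $\Phi$ and $f$ by $\Phi(x_0+Rx,t)$ and $f(x_0+Rx)$, preserves all assumptions because $R\le1$. Thus we assume that $x_0=0$ and $R=1$. We denote
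\[
\vp=\Phi^{1/p},\qquad H(x)=\vp(x,|Du(x)|),\qquad \mE=\int_{K_2}H^p\,dx\ge1,
\]
and define $h_*\ge1$ by
\[
h_*^p=\mE^{\frac1{n\theta}}+\|f\|_{L^s(K_2)}.
\]
Note that $\mE\le h_*^p$, as $n\theta\le1$. For $k>L$, let $\la_x(k)>0$ be the unique solution of $\vp(x,\la_x(k))=k$.

The integrability is improved in finitely many steps. For one step we fix $q\in(p,ps]$ and $1\le r<r'\le2$, and write
\[
\gamma=\frac{r'-r}3,\qquad K^*=K_{r+2\gamma},\qquad t_0=1-\frac1q.
\]
As $q/p\le s<s_p(Q)$, we can fix $Q'$ with
\begin{equation}\label{Qprime}
Q<Q'<\mQ_p(q/p)=\frac{q}{q-p}\,t_0^p.
\end{equation}
Let
\[
G(t)=t^p-Q'-b(t-1),\qquad b=\frac{Q'-t_0^p}{1-t_0}>0.
\]
The function $G$ is convex, $G(t_0)=0$ and $G(1)<0$. We fix $\tau\in(0,\frac1{12}]$ so small that
\begin{equation}\label{tau}
G(1+\tau)\le0\quad\text{and}\quad Q(1+\tau)^{5p}+\tau+3b\tau\le Q'.
\end{equation}
By convexity,
\begin{equation}\label{sign}
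G\ge0\ \text{ in }[0,t_0]\quad\text{and}\quad G\le0\ \text{ in }[t_0,1+\tau].
\end{equation}

To a level $h$ we associate a small parameter and two lengths,
\begin{equation}\label{scales}
\delta(h)=\Bigl(\frac{h_*}{h}\Bigr)^{\frac{p\theta}3},\qquad
\rho(h)=\delta(h)h^{-\frac{p\nu}\alpha},\qquad d(h)=\delta(h)\rho(h),
\end{equation}
and the tail of the energy
\[
T(h)=\int_{K_{r'}\cap\{H>t_0h/2\}}H^p\,dx.
\]
We omit the argument of $\delta$, $\rho$ and $d$ when it is $h$. Constants $c$ may depend on $\data$, $q$, $r$ and $r'$.

We consider only levels $h\ge Mh_*$, where $M>L$ is a large constant with the same dependencies. Then $d\le\rho\le\delta\le M^{-p\theta/3}$. We require that $2\rho<\gamma$, and we enlarge $M$ finitely many times in Sections 2 and 3. The constants $c$ in these sections do not depend on $M$.

\subsection{Auxiliary lemmas}
The first lemma contains all that we need from \eqref{A2} and \eqref{A3}.

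\begin{lemma}\label{elem}
Let $h\ge Mh_*$ and $x,y\in K_2$.
\begin{enumerate}
\item[(i)] If $|x-y|\le2\sqrt n\rho$ and $\vp(y,t)\le4h$, then
\[
(1-\tau)\vp(y,t)\le\vp(x,t)\le(1+\tau)\vp(y,t).
\]
\item[(ii)] If $h\le k\le4h$, then $\la_x((1+\tau)k)\ge(1+c^{-1}h^{-p\beta})\la_x(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying \eqref{A3} by $\Phi(y,t)^\nu$ gives
\[
\biggl|\Bigl(\frac{\vp(y,t)}{\vp(x,t)}\Bigr)^{p\nu}-1\biggr|\le L(2\sqrt n\rho)^\alpha(4h)^{p\nu}=c\delta^\alpha,
\]
and (i) follows when $M$ is large. By \eqref{A2} we have $t\,\partial_t\vp\le L\vp^{1+p\beta}$. Integrating $\partial_t\vp$ from $\la_x(k)$ to $\la_x((1+\tau)k)$, we obtain
\[
\tau k\le L(2k)^{1+p\beta}\log\frac{\la_x((1+\tau)k)}{\la_x(k)},
\]
which implies (ii).
\end{proof}

Next, we state the truncation lemma. We need it for $W^{1,1}$ maps in a cube, and so we include a proof.

\begin{lemma}\label{sun}
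Let $K$ be a cube, $u\in W^{1,1}(K,\RR^N)$ and $\la>0$. There exists a Lipschitz map $v:K\to\RR^N$ such that $|Dv|\le\la$ a.e.\ and
\begin{equation}\label{suneq}
\int_{\{u\ne v\}}(|Du|-\la)\,dx\ge0.
\end{equation}
\end{lemma}

\begin{proof}
By even reflection, $u$ extends to a $W^{1,1}$ map on a flat torus consisting of $2^n$ reflected copies of $K$. It suffices to prove the claim on this torus, since then \eqref{suneq} holds in at least one of the copies.

First let $u$ be smooth and $\ep>0$. Let $v$ be the minimizer in $W^{1,2}$ of the strictly convex and coercive functional
\[
\int\Bigl(|v-u|^2+\frac1\ep(|Dv|-\la)_+^2\Bigr)\,dx.
\]
Comparison with the zero map gives
\begin{equation}\label{penal}
\int(|Dv|-\la)_+^2\,dx\le\ep\int|u|^2\,dx.
\end{equation}
The Euler--Lagrange system is $\dv\Sigma=v-u$ with $\Sigma=\ep^{-1}(Dv-\Pi(Dv))$, where $\Pi$ is the nearest point projection onto $\{|\xi|\le\la\}$. In particular, $u$ and $v$ have the same mean value.

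Let $\Delta_zg=g(\cdot+z)-g$. For a projection onto a closed convex set we have $(\Pi\xi-\Pi\xi')\cdot(\xi-\xi')\ge|\Pi\xi-\Pi\xi'|^2$, and therefore $\Delta_z\Sigma\cdot\Delta_zDv\ge\ep|\Delta_z\Sigma|^2$. Applying $\Delta_z$ to the system and testing with $\Delta_zv$, we get
\[
\ep\int|\Delta_z\Sigma|^2\,dx\le\int\Delta_z(u-v)\cdot\Delta_zv\,dx.
\]
We divide by $|z|^2$ and let $z\to0$ along the coordinate axes. This shows that $\Sigma\in W^{1,2}$ and $\int D(u-v)\cdot Dv\,dx\ge0$. Outside $V=\{|Dv|>\la\}$ we have $\Sigma=0$. Hence $D\Sigma=0$, $v=u$ and $Dv=Du$ a.e.\ outside $V$. It follows that
\begin{equation}\label{bochner}
\begin{split}
0&\le\int_V|Dv|\,(|Du|-|Dv|)\,dx\le\int_V|Dv|\,(|Du|-\la)\,dx\\
&\le\la\int_V(|Du|-\la)\,dx+\int(|Dv|-\la)_+|Du|\,dx.
\end{split}
\end{equation}

In the general case, let $u_k$ be smooth maps converging to $u$ in $W^{1,1}$ and a.e. Let $v_k$ and $V_k$ be as above. By \eqref{penal}, we can choose $\ep=\ep_k$ so that
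\[
\|(|Dv_k|-\la)_+\|_{L^2}\bigl(1+\|Du_k\|_{L^2}\bigr)\to0.
\]
Along a subsequence, $v_k\to v$ weakly in $W^{1,2}$ and a.e., and $1_{V_k}\to\omega$ weakly$^*$ in $L^\infty$, where $0\le\omega\le1$. Lower semicontinuity gives $|Dv|\le\la$, and \eqref{bochner} gives $\int\omega(|Du|-\la)\,dx\ge0$. Almost every point of $\{u\ne v\}$ belongs to $V_k$ for all large $k$, so $\omega=1$ a.e.\ in this set. Almost everywhere in its complement we have $|Du|=|Dv|\le\la$. This proves \eqref{suneq}.
\end{proof}

\section{Lipschitz truncation}\label{sectrunc}
In this section we construct the comparison map that is inserted into \eqref{qmin}. Throughout, $h\ge Mh_*$.

\subsection{Truncation in a small cube}
In a cube of size at most $\rho$ we can freeze the variable $x$.

\begin{lemma}\label{frozen}
Let $K=K_\sigma(y)\subset K_2$ with $\sigma\le\rho$. There exists a Lipschitz map $v:K\to\RR^N$ such that, with $U=\{x\in K:u\ne v\}$,
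\begin{gather}
\vp(x,|Dv|)\le(1+\tau)h\quad\text{a.e.\ in }K,\label{f1}\\
\int_UH\,dx\ge(1-3\tau)h|U|,\label{f2}\\
h^p|U|\le2^{p+1}\int_{K\cap\{H>h/2\}}H^p\,dx.\label{f3}
\end{gather}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{sun} with $\la=\la_y(h)$. Then \eqref{f1} follows from Lemma~\ref{elem}(i). Let $l(t)=h+m(t-\la)$, with $m>0$, be a supporting line of $\vp(y,\cdot)$ at $\la$. We claim that
\begin{equation}\label{line}
\vp(x,t)\ge(1-3\tau)l(t)\quad\text{for all }x\in K,\ t\ge0.
\end{equation}
Let $\la'=\la_y(2h)$. For $t\le\la'$ the claim follows from Lemma~\ref{elem}(i). The same lemma, together with $l(\la')\le2h$, gives
\[
\vp(x,\la')-\vp(x,\la)\ge2(1-\tau)h-(1+\tau)h=(1-3\tau)h\ge(1-3\tau)m(\la'-\la).
\]
For $t>\la'$, the convexity of $\vp(x,\cdot)$ therefore yields
\[
\vp(x,t)\ge\vp(x,\la)+(1-3\tau)m(t-\la)\ge(1-3\tau)l(t).
\]
Thus \eqref{line} holds. We take $t=|Du|$, integrate over $U$ and use \eqref{suneq} to obtain \eqref{f2}. Since $1-3\tau\ge\frac34$, it follows that $h|U|\le4\int_{K\cap\{H>h/2\}}H\,dx$, and this implies \eqref{f3}.
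\end{proof}

\subsection{Joining truncations}
Two truncations agree outside a small set, and so they are uniformly close. The next lemma shows that they are close enough to be joined at almost no cost. Let $c_1=2^{n+p+1}$.

\begin{lemma}\label{join}
Let $P\subset K_2$ be a cube with side length between $d$ and $2\rho$, and let $h\le k\le3h$. Suppose that $v^i$ and $\chi^i$, $1\le i\le m\le2^n$, are Lipschitz in $P$ and satisfy
\begin{gather*}
\vp(x,|Dv^i|)\le k\ \text{ a.e.},\qquad|\{x\in P:v^i\ne u\}|\le c_1\mE h^{-p},\\
\chi^i\ge0,\qquad\sum_i\chi^i=1,\qquad|D\chi^i|\le\frac{\sqrt n}{d}.
\end{gather*}
Then $w=\sum_i\chi^iv^i$ satisfies $\vp(x,|Dw|)\le(1+\tau)^2k$ a.e.\ in $P$.
\end{lemma}

\begin{proof}
Fix $x\in P$ and let $\la=\la_x((1+\tau)k)$. Lemma~\ref{elem}(i) shows that $|Dv^i|\le\la$ a.e.\ in $P$. Let $\ell=(3c_1\mE h^{-p})^{1/n}$. Since $\mE^{1/n}\le h_*^{p\theta}$, we have by \eqref{A4} and \eqref{scales} that
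\[
\ell\le ch_*^{p\theta}h^{-\frac pn}=c\delta^3h^{-p\beta}h^{-\frac{p\nu}\alpha}=c\delta h^{-p\beta}d.
\]
In particular, $\ell\le d$ when $M$ is large. Every point of $P$ then lies in a subcube of $P$ with side length $\ell$. As $|\{v^i\ne v^1\}|<\ell^n$, this subcube contains a point where $v^i=v^1$. Hence $|v^i-v^1|\le2\sqrt n\la\ell$ in $P$. From
\[
Dw=\sum_i\chi^iDv^i+\sum_i(v^i-v^1)\otimes D\chi^i
\]
and Lemma~\ref{elem}(ii) we obtain, for large $M$,
\[
\|Dw\|_{L^\infty(P)}\le(1+c\delta h^{-p\beta})\la\le\la_x((1+\tau)^2k).
\]
Since $x\in P$ was arbitrary, the claim follows.
\end{proof}

As a first application, we construct a truncation in the large cube $K^*$.

\begin{lemma}\label{global}
There exists a Lipschitz map $V_h:K^*\to\RR^N$ such that, with $B(h)=\{x\in K^*:V_h\ne u\}$,
\[
\vp(x,|DV_h|)\le(1+\tau)^3h\ \text{ a.e.\ in }K^*\quad\text{and}\quad h^p|B(h)|\le c_1T(h)\le c_1\mE.
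\]
\end{lemma}

\begin{proof}
Consider the cells of the lattice $d\mathbb Z^n$ that meet $K^*$. If $z$ is a vertex of such a cell, then $K_d(z)\subset K_{r'}$. Let $v^z$ be given by Lemma~\ref{frozen} in $K_d(z)$, and set
\[
V_h=\sum_z\chi^zv^z,\qquad\chi^z(x)=\prod_{i=1}^n\Bigl(1-\frac{|x_i-z_i|}d\Bigr)_+.
\]
In each cell only its $2^n$ vertices contribute. The gradient bound thus follows from Lemma~\ref{join} with $k=(1+\tau)h$. The set $B(h)$ is contained in the union of the sets $\{v^z\ne u\}$. Every point lies in at most $2^n$ of the cubes $K_d(z)$, so the second bound follows from \eqref{f3}.
\end{proof}

\subsection{The comparison map}
Let $y\in K_{r+\gamma}$, so that $K_{2\rho}(y)\Subset K^*$. We introduce the levels, widths and radii
\[
h_0=h,\quad h_j=2^{j-1}h\ \ (j\ge1),\quad d_j=d(h_j),\quad\rho_0=\rho-d_0,\quad\rho_{j+1}=\rho_j+d_j.
\]
Then $\rho_1=\rho$. Since $d(\cdot)$ is a multiple of a negative power,
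\begin{equation}\label{widths}
\sum_{j\ge0}d_j\le cd=c\delta\rho.
\end{equation}
Hence $\rho_\infty=\lim\rho_j<2\rho$ when $M$ is large. For $j\ge0$, let
\[
S_j(y)=K_{\rho_{j+1}}(y)\setminus K_{\rho_j}(y),\qquad Z_j(y)=S_j(y)\cap\bigl(B(h_j)\cup B(h_{j+1})\bigr).
\]
It will be important that the sets $B(h_j)$ do not depend on $y$.

\begin{lemma}\label{comparison}
Let $v$ and $U$ be given by Lemma~\ref{frozen} in $K_\rho(y)$. There exists $w\in W^{1,1}_\loc(\Om,\RR^N)$ with the following properties:
\begin{enumerate}
\item[(C1)] $w=u$ a.e.\ outside $U\cup\bigcup_{j\ge0}Z_j(y)$.
\item[(C2)] $\vp(x,|Dw|)\le(1+\tau)^5h$ a.e.\ in $K_\rho(y)$.
\item[(C3)] $\vp(x,|Dw|)\le4h_j$ a.e.\ in $S_j(y)$ for every $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_0=v$ and $v_j=V_{h_j}$ for $j\ge1$. Let $\chi_j:\RR^n\to[0,1]$ be Lipschitz, with $\chi_j=0$ in $K_{\rho_j}(y)$, $\chi_j=1$ outside $K_{\rho_{j+1}}(y)$ and $|D\chi_j|\le1/d_j$. We set
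\[
w_j=(1-\chi_j)v_j+\chi_jv_{j+1}.
\]
Each $w_j$ is a Lipschitz map in $K^*$. For $j=0$ this makes sense because $\chi_0=1$ outside $K_\rho(y)$.

Lemma~\ref{join} with $P=K_\rho(y)$ and $k=(1+\tau)^3h$ gives
\begin{equation}\label{w0}
\vp(x,|Dw_0|)\le(1+\tau)^5h\quad\text{a.e.\ in }K_\rho(y).
\end{equation}
For $j\ge1$ we apply the same lemma at the level $h_j$, with $k=(1+\tau)^3h_{j+1}\le3h_j$, in cubes of side length $d_j$ that cover $K^*$ and are contained in it. This gives
\begin{equation}\label{wj}
\vp(x,|Dw_j|)\le(1+\tau)^5h_{j+1}\le4h_j\quad\text{a.e.\ in }K^*.
\end{equation}

In $K^*$ we define
\[
w=w_0+\sum_{j\ge1}(w_j-v_j).
\]
The map $w_j-v_j=\chi_j(v_{j+1}-v_j)$ vanishes in $K_\rho(y)$ and outside $B(h_j)\cup B(h_{j+1})$. By \eqref{wj}, Lemma~\ref{global} and \eqref{A1}, its gradient is bounded by $ch_j$. Therefore
\[
\int_{K^*}|D(w_j-v_j)|\,dx\le c\mE h_j^{1-p}.
\]
As $p>1$, the Poincar\'e inequality shows that the series converges in $W^{1,1}(K^*)$.

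The series telescopes. We have $w=w_0$ in $K_\rho(y)$ and $w=w_j$ in $S_j(y)$. Outside $K_{\rho_\infty}(y)$ the partial sums are the maps $v_j$, which converge to $u$ in measure by Lemma~\ref{global}. Hence $w=u$ a.e.\ in $K^*\setminus K_{\rho_\infty}(y)$, and we extend $w$ by $u$ to $\Om$. Property (C1) is now clear from the construction, while (C2) and (C3) follow from \eqref{w0} and \eqref{wj}.
\end{proof}

\section{Reverse H\"older inequality on level sets}
From now on $M$ is fixed. Let $\eta$ be a Lipschitz function with $0\le\eta\le1$, $\eta=1$ in $K_r$, $\eta=0$ outside $K_{r+\gamma}$ and $|D\eta|\le1/\gamma$. The following inequality replaces the usual reverse H\"older inequality. Note the small factor $\delta(h)$ on the right-hand side.

\begin{lemma}\label{level}
For every $h\ge Mh_*$ we have
\[
h^p\int_{\{H>t_0h\}}\eta\,G\Bigl(\frac Hh\Bigr)\,dx\le c\delta(h)T(h)+c\int_{K_2\cap\{f>\tau h^p\}}f\,dx.
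\]
\end{lemma}

\begin{proof}
Let $y\in K_{r+\gamma}$, and let $U$ and $w$ be as in Lemma~\ref{comparison}. We apply \eqref{qmin} on the set $U\cup\bigcup_jZ_j(y)\subset K_{2\rho}(y)$. Using (C2), (C3) and $f\le\tau h^p+f1_{\{f>\tau h^p\}}$, we obtain
\[
\int_UH^p\,dx\le\bigl(Q(1+\tau)^{5p}+\tau\bigr)h^p|U|+\mathcal R(y),
\]
where
\[
\mathcal R(y)=c\sum_{j\ge0}h_j^p|Z_j(y)|+\int_{K_{2\rho}(y)\cap\{f>\tau h^p\}}f\,dx.
\]
Together with \eqref{f2} and \eqref{tau}, this gives
\[
h^p\int_UG\Bigl(\frac Hh\Bigr)\,dx=\int_UH^p\,dx-Q'h^p|U|-bh^{p-1}\int_U(H-h)\,dx\le\mathcal R(y).
\]
By \eqref{f1} we have $H\le(1+\tau)h$ a.e.\ in $K_\rho(y)\setminus U$. In view of \eqref{sign}, the left-hand side does not increase if we remove $\{H\le t_0h\}$ from $U$ and add the rest of $K_\rho(y)\cap\{H>t_0h\}$. Writing $g=h^pG(H/h)1_{\{H>t_0h\}}$, we arrive at
\begin{equation}\label{cube}
\int_{K_\rho(y)}g\,dx\le\mathcal R(y).
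\end{equation}

The set $U$ no longer appears. We multiply \eqref{cube} by $\eta(y)/|K_\rho|$ and integrate with respect to $y$. We have $|g|\le cH^p1_{\{H>t_0h\}}$, and the average of $\eta$ over $K_\rho(x)$ differs from $\eta(x)$ by at most $c\rho\le c\delta$. Both vanish when $x\notin K_{r'}$. Thus Fubini's theorem gives
\[
\int\eta(y)\fint_{K_\rho(y)}g\,dx\,dy=\int g(x)\fint_{K_\rho(x)}\eta\,dy\,dx\ge\int\eta g\,dx-c\delta T(h).
\]
For a fixed $x$, the set of those $y$ for which $x\in S_j(y)$ has measure at most $cd_j\rho^{n-1}$. By Fubini's theorem, Lemma~\ref{global} and the monotonicity of $T$,
\[
\frac{h_j^p}{|K_\rho|}\int\eta(y)|Z_j(y)|\,dy\le c\frac{d_j}\rho h_j^p\bigl(|B(h_j)|+|B(h_{j+1})|\bigr)\le c\frac{d_j}\rho T(h).
\]
By \eqref{widths}, the sum of these terms is at most $c\delta T(h)$. The last term in $\mathcal R(y)$ contributes at most $2^n\int_{K_2\cap\{f>\tau h^p\}}f\,dx$. Combining the estimates proves the lemma.
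\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{CZ}}

\subsection{Integration over the levels}
Each application of Lemma~\ref{level} gains a fixed amount of integrability.

\begin{lemma}\label{step}
Let $p\le\bar q<q$ and $q-\bar q\le p\theta/6$. Then
\[
\int_{K_r}H^q\,dx\le ch_*^q+ch_*^{q-\bar q}\int_{K_{r'}}H^{\bar q}\,dx.
\]
\end{lemma}

\begin{proof}
For $t\ge t_0$, let
\[
\Gamma(t)=\int_t^\infty G(\sigma)\sigma^{-q-1}\,d\sigma.
\]
The choice $t_0=1-1/q$ gives $\int_{t_0}^\infty(\sigma-1)\sigma^{-q-1}\,d\sigma=0$. Hence, by \eqref{Qprime},
\[
\Gamma(t_0)=t_0^{-q}\Bigl(\frac{t_0^p}{q-p}-\frac{Q'}q\Bigr)>0.
\]
On $(t_0,\infty)$ the convex function $G$ is first negative and then positive. Thus $\Gamma$ first increases and then decreases to zero. We conclude that
\begin{equation}\label{Gamma}
0\le\Gamma(t)\le ct^{p-q}\quad\text{for }t\ge t_0.
\end{equation}

Let $k_0=Mh_*<k<\infty$. We multiply the inequality in Lemma~\ref{level} by $h^{q-p-1}$ and integrate over $(k_0,k)$. The left-hand side converges absolutely, since $H\in L^p(K_2)$. By Fubini's theorem and the substitution $\sigma=H/h$, it equals
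\[
\int_{\{H>t_0k_0\}}\eta H^q\Bigl(\Gamma\bigl(\max\{t_0,H/k\}\bigr)-\Gamma(H/k_0)\Bigr)\,dx.
\]
By \eqref{Gamma}, this is at least
\[
\Gamma(t_0)\int_{K_r\cap\{t_0k_0<H\le t_0k\}}H^q\,dx-ck_0^{q-p}\mE.
\]
On the right-hand side we use $T(h)\le ch^{p-\bar q}\int_{K_{r'}}H^{\bar q}\,dx$ and $q-\bar q\le p\theta/6$ to get
\[
\int_{k_0}^\infty h^{q-p-1}\delta(h)T(h)\,dh\le ch_*^{q-\bar q}\int_{K_{r'}}H^{\bar q}\,dx.
\]
Moreover, since $q/p\le s$,
\[
\int_0^\infty h^{q-p-1}\int_{K_2\cap\{f>\tau h^p\}}f\,dx\,dh=c\int_{K_2}f^{q/p}\,dx\le ch_*^q.
\]
The set $K_r\cap\{H\le t_0k_0\}$ contributes at most $ch_*^q$ to the integral of $H^q$, and $\mE\le h_*^p$. The claim follows by letting $k\to\infty$.
\end{proof}

\subsection{The gradient estimates}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $J$ be the smallest integer with $J\ge6(s-1)/\theta$. For $0\le i\le J$, let
\[
q_i=p+\frac iJ\,p(s-1),\qquad r_i=2-\frac iJ.
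\]
We have $\int_{K_{r_0}}H^{q_0}\,dx=\mE\le h_*^{q_0}$. We apply Lemma~\ref{step} with $(\bar q,q,r,r')=(q_{i-1},q_i,r_i,r_{i-1})$ for $i=1,\dots,J$. By induction,
\[
\int_{K_{r_i}}H^{q_i}\,dx\le ch_*^{q_i},
\]
where $c=c(\data,s)$. For $i=J$ this reads $\|\Phi(\cdot,|Du|)\|_{L^s(K_1)}\le ch_*^p$. Recalling the definition of $h_*$ and scaling back, we obtain \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CZ}]
Fix $\ep\in(0,\frac12)$ so small that $Q=\frac{1+2\ep}{1-\ep}<\mQ_p(s)$. For $m\ge1$, convexity gives $\vp(x,t/m)\le\vp(x,t)/m+\vp(x,0)$. Therefore
\[
zt\le m\Phi(x,t/m)+m\Phi^*(x,z)\le2^pm^{1-p}\Phi(x,t)+m\bigl(2^pL+\Phi^*(x,z)\bigr).
\]
Choosing $m$ large, we obtain
\begin{equation}\label{young}
zt\le\ep\Phi(x,t)+c\bigl(1+\Phi^*(x,z)\bigr).
\end{equation}
Let $R_0\le1$ be such that the infimum $a_-$ and the supremum $a_+$ of $a$ in $\Om'=\Om\cap K_{3R}(x_0)$ satisfy $a_+\le(1+\ep)a_-$ whenever $R\le R_0$.

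Suppose that $u-w$ has compact support in $\Om'$. We may assume that $w$ has locally finite energy. The integrands in \eqref{functional} for $u$ and $w$ agree a.e.\ outside $A=\{u\ne w\}$. Hence minimality and \eqref{young} give
\[
(a_--\ep)\int_A\Phi(x,|Du|)\,dx\le(a_++\ep)\int_A\Phi(x,|Dw|)\,dx+c\int_A\bigl(1+\Phi^*(x,|F|)\bigr)\,dx.
\]
Since $a_-\ge1$, the map $u$ is a $Q$-minimizer in $\Om'$ with source $c(1+\Phi^*(\cdot,|F|))$. We have $s<s_p(Q)$, so Theorem~\ref{main} applies. The constant part of the source is absorbed into the first term on the right-hand side of \eqref{est}, because $\Phi\ge1$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}
Both examples depend on one variable only, and they are based on the following observation.

\begin{lemma}\label{oned}
Let $\Phi=\Phi(t)$ be convex and nondecreasing. Suppose that $\xi\ge0$, that $\xi$ and $\Phi(\xi)$ are integrable in $(-1,1)$, and that
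\begin{equation}\label{RJ}
\fint_A\Phi(\xi)\,dt\le Q\,\Phi\Bigl(\fint_A\xi\,dt\Bigr)
\end{equation}
for every interval $A\subset(-1,1)$. Then $u(x)=(\int_0^{x_1}\xi\,dt,0,\dots,0)$ is a $Q$-minimizer with source $0$ in $(-1,1)^n$.
\end{lemma}

\begin{proof}
Let $w$ be as in Definition~\ref{def}. On almost every line parallel to the first axis, $w$ is absolutely continuous, and $\{w\ne u\}$ is a union of disjoint open intervals $A$ with $w=u$ at the endpoints. By Jensen's inequality and \eqref{RJ},
\[
\fint_A\Phi(|Dw|)\,dx_1\ge\Phi\Bigl(\Bigl|\fint_A\partial_1w\,dx_1\Bigr|\Bigr)=\Phi\Bigl(\fint_A\xi\,dt\Bigr)\ge\frac1Q\fint_A\Phi(|Du|)\,dx_1.
\]
We multiply by $|A|$, sum over the intervals and integrate over the lines.
\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Fix $\sigma\in(s_\infty(Q),s)$ and $Q_1\in(\mQ_\infty(\sigma),Q)$. Let $\kappa,\ep>0$ be small and $\vartheta=e^{-\sigma\kappa}$. We construct open sets $E_0=(-1,1)\supset E_1\supset\dots$ as follows. Each component $I$ of $E_j$ is partitioned into countably many intervals $P$, called pieces, with $|P|\le\ep\dist(P,\partial I)$. The set $E_{j+1}\cap P$ is the open interval of length $\vartheta|P|$ concentric with $P$. Let
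\[
g=\kappa\sum_{j\ge1}1_{E_j}.
\]
In every piece $P$ of $E_j$ we have $|P\cap E_{j+i}|=\vartheta^i|P|$. Since $\vartheta e^{s\kappa}>1$, the function $e^{sg}$ is not integrable in any piece. For every piece $P$ of $E_{j+1}$ we have
\[
\fint_P(g-j\kappa)\,dt=m_1=\frac{\kappa}{1-\vartheta},\qquad
\fint_Pe^{g-j\kappa}\,dt=m_2=\frac{e^\kappa(1-\vartheta)}{1-\vartheta e^\kappa}.
\]
Note that $m_1\to1/\sigma$ and $m_2\to\sigma/(\sigma-1)$ as $\kappa\to0$.

Let $A\subset(-1,1)$ be an open interval, let $j$ be the largest index with $A\subset E_j$, and let $z=g-j\kappa$. Then $z\ge0$ in $A$ and $z=0$ in $A\setminus E_{j+1}$. If a component $I$ of $E_{j+1}$ meets $A$, then $A\cap I$ shares an endpoint with $I$, because $A\not\subset I$. Hence $A\cap I$ consists of complete pieces and of a part of at most one further piece, whose length is at most $\ep|A\cap I|$. With $\mu=|A\cap E_{j+1}|/|A|$, we obtain
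\[
\fint_Az\,dt\ge(1-\ep)m_1\mu,\qquad\fint_Ae^z\,dt\le1-\mu+(1+\ep)m_2\mu.
\]
The function $\mu\mapsto(1+\frac\mu{\sigma-1})e^{-\mu/\sigma}$ is increasing on $[0,1]$ and equals $\mQ_\infty(\sigma)$ at $\mu=1$. Thus we can fix $\kappa$ and $\ep$ so that
\begin{equation}\label{expJ}
\fint_Ae^z\,dt\le Q_1\exp\Bigl(\fint_Az\,dt\Bigr)\quad\text{and}\quad\fint_Ae^z\,dt\le C
\end{equation}
for every $A$, with $C$ independent of $A$.

For large $y$, let $\psi(y)=\Phi^{-1}(e^y)$. Then $\psi'=(\Phi/\Phi')\circ\psi$, and so
\[
(\log\psi')'=\Bigl(1-\frac{\Phi\Phi''}{(\Phi')^2}\Bigr)\circ\psi\to0\quad\text{as }y\to\infty.
\]
Given $k>0$ and $\omega>1$, we choose $y_0$ so that $\omega^{-1}\le\psi'(y+t)/\psi'(y)\le\omega$ for all $y\ge y_0$ and $0\le t\le k$. Let $\xi=\psi(y_0+g)$. Then $\Phi(\xi)=e^{y_0+g}$ belongs to $L^1(-1,1)$ but not to $L^s_\loc(-1,1)$, and $\xi$ is integrable because $\Phi$ is convex and increasing.

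With $A$, $j$ and $z$ as above, let $y=y_0+j\kappa$ and $\bar z=\fint_A\min\{z,k\}\,dt$. Then
\[
\fint_A\xi\,dt\ge\psi(y)+\omega^{-1}\psi'(y)\bar z\ge\psi(y+\omega^{-2}\bar z).
\]
By \eqref{expJ} we have $\bar z\le C$ and $\fint_Az\,dt-\bar z\le Ce^{-k}$. Therefore
\[
\log\Phi\Bigl(\fint_A\xi\,dt\Bigr)\ge y+\fint_Az\,dt-Ce^{-k}-C(1-\omega^{-2}).
\]
We choose $k$ and $\omega$ so that $Ce^{-k}+C(1-\omega^{-2})\le\log(Q/Q_1)$. Since $\Phi(\xi)=e^{y+z}$ in $A$, inequality \eqref{RJ} follows from \eqref{expJ}. Lemma~\ref{oned} completes the proof.
\end{proof}

\subsection{The role of the convexity assumption}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Let $\Phi$ be affine on each interval $[j,j+1]$, with $\Phi(j)=e^{j^2}$ for $j=0,1,2,\dots$ Then $\Phi$ is convex and $e^{t^2}\le\Phi(t)\le e^{(t+1)^2}$. On $(j,j+1)$ we have $t\Phi'/\Phi\le(j+1)e^{2j+1}$, which gives \eqref{A2} for every $\beta>0$.

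Let $x_j=e^{-j^2-j}$, and let $\xi(t)=j$ for $x_{j+1}\le|t|<x_j$. Since $x_{j+1}\le x_j/2$,
\[
e^{-j}\le\int_{\{\xi=j\}}\Phi(\xi)\,dt\le2e^{-j}.
\]
Thus $\Phi(\xi)$ is integrable. For $s>1$ we have $\sum_je^{(s-1)j^2-j}=\infty$, so $\Phi(\xi)^s$ is not integrable near the origin.

Let $A$ be an open interval, let $j$ be the minimum of $\xi$ in $A$, and let $\xi_1=\min\{\xi,j+1\}$. As $\Phi$ is affine on $[j,j+1]$,
\[
\fint_A\Phi(\xi_1)\,dt=\Phi\Bigl(\fint_A\xi_1\,dt\Bigr)\le\Phi\Bigl(\fint_A\xi\,dt\Bigr).
\]
If $A$ does not meet $\{\xi\ge j+2\}$, then $\xi=\xi_1$ in $A$. Otherwise $A$ contains one of the two components of $\{\xi=j+1\}$, and hence
\[
\int_{\{\xi\ge j+2\}}\Phi(\xi)\,dt\le2e^{-j-1}\le4\int_A\Phi(\xi_1)\,dt.
\]
In both cases \eqref{RJ} holds with $Q=5$, and Lemma~\ref{oned} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

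\bibitem{A+} A. Agazzi, K. Astala, R. Ba\~nuelos et al., \emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311.

\bibitem{BM} L. Beck and G. Mingione, \emph{Lipschitz bounds and nonuniform ellipticity}, Comm. Pure Appl. Math. 73 (2020), 944--1034.

\bibitem{CK} J. Campos Cordero and J. Kristensen, \emph{G\aa rding inequalities, uniqueness and full regularity for small data}, arXiv:2612.29790.

\bibitem{CeM} A. Cellina and M. Mazzola, \emph{Higher integrability for solutions to variational problems with fast growth}, J. Convex Anal. 18 (2011), 173--180.

\bibitem{CF} A. Cianchi and N. Fusco, \emph{Gradient regularity for minimizers under general growth conditions}, J. Reine Angew. Math. 507 (1999), 15--36.

\bibitem{CM} M. Colombo and G. Mingione, \emph{Calder\'on--Zygmund estimates and non-uniformly elliptic operators}, J. Funct. Anal. 270 (2016), 1416--1478.

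\bibitem{DS} L. D'Apuzzo and C. Sbordone, \emph{Reverse H\"older inequalities: a sharp result}, Rend. Mat. Appl. (7) 10 (1990), 357--366.

\bibitem{DFM} C. De Filippis and G. Mingione, \emph{Lipschitz bounds and nonautonomous integrals}, Arch. Ration. Mech. Anal. 242 (2021), 973--1057.

\bibitem{DM} E. DiBenedetto and J. Manfredi, \emph{On the higher integrability of the gradient of weak solutions of certain degenerate elliptic systems}, Amer. J. Math. 115 (1993), 1107--1134.

\bibitem{DE} D. M. Duc and J. Eells, \emph{Regularity of exponentially harmonic functions}, Internat. J. Math. 2 (1991), 395--408.

\bibitem{EPT} M. Eleuteri, S. Perrotta and G. Treu, \emph{Local Lipschitz continuity for energy integrals under unified general growth of fast and slow type}, arXiv:2607.29425.

\bibitem{ELM} L. Esposito, F. Leonetti and G. Mingione, \emph{Sharp regularity for functionals with $(p,q)$ growth}, J. Differential Equations 204 (2004), 5--55.

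\bibitem{FS} N. Fusco and C. Sbordone, \emph{Higher integrability of the gradient of minimizers of functionals with nonstandard growth conditions}, Comm. Pure Appl. Math. 43 (1990), 673--683.

\bibitem{Ge} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973), 265--277.

\bibitem{GG} M. Giaquinta and E. Giusti, \emph{Quasi-minima}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 79--107.

\bibitem{HHK} P. Harjulehto, P. H\"ast\"o and A. Karppinen, \emph{Local higher integrability of the gradient of a quasiminimizer under generalized Orlicz growth conditions}, Nonlinear Anal. 177 (2018), 543--552.

\bibitem{HO} P. H\"ast\"o and J. Ok, \emph{Higher integrability for parabolic PDEs with generalized Orlicz growth}, arXiv:2511.19758.

\bibitem{Iw} T. Iwaniec, \emph{Projections onto gradient fields and $L^p$-estimates for degenerated elliptic operators}, Studia Math. 75 (1983), 293--312.

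\bibitem{Ko} A. Korenovskii, \emph{Mean oscillations and equimeasurable rearrangements of functions}, Springer, Berlin, 2007.

\bibitem{Le} J. L. Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations 18 (1993), 1515--1537.

\bibitem{Li} G. M. Lieberman, \emph{On the regularity of the minimizer of a functional with exponential growth}, Comment. Math. Univ. Carolin. 33 (1992), 45--49.

\bibitem{Ma} P. Marcellini, \emph{Everywhere regularity for a class of elliptic systems without growth conditions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23 (1996), 1--25.

\bibitem{MS} O. Martio and C. Sbordone, \emph{Quasiminimizers in one dimension: integrability of the derivative, inverse function and obstacle problems}, Ann. Mat. Pura Appl. 186 (2007), 579--590.

\bibitem{MM} E. Mascolo and A. P. Migliorini, \emph{Everywhere regularity for vectorial functionals with general growth}, ESAIM Control Optim. Calc. Var. 9 (2003), 399--418.

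\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.

\bibitem{SH} \emph{Sharp higher integrability and extremal distributions for mappings of bounded distortion}, preprint, arXiv:2612.42134.

\bibitem{SZ} D. Stolyarov and P. Zatitskiy, \emph{Sharp transference principle for BMO and $A_p$}, J. Funct. Anal. 281 (2021), 109085.

\bibitem{Ve} A. Verde, \emph{Calder\'on--Zygmund estimates for systems of $\varphi$-growth}, J. Convex Anal. 18 (2011), 67--84.

\end{thebibliography}

\end{document}
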